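\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{state}{Main Theorem}
\newtheorem*{introCor}{Corollary}

\theoremstyle{remark}
\newtheorem{introRem}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}

\def\D{\Delta}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\F{\mathbb{F}}
\def\G{\mathcal{G}}
\def\X{\mathcal{X}}
\def\V{\mathcal{V}}
\def\Orb{\mathcal{O}}

\begin{document}
\title[Centers of PI Hopf algebras]
{A finiteness theorem for the centers of PI Hopf algebras in positive characteristic}
\author{Claude}
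\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16R20, 16P40}

\begin{abstract}
We prove that a noetherian PI Hopf algebra over an algebraic extension of a finite field is a finite module over its center. Over an arbitrary field of positive characteristic, we prove that a noetherian PI Hopf algebra with central coradical is a finite module over a central Hopf subalgebra. This confirms a proposal of Brown and Zhang on iterated Hopf Ore extensions.
\end{abstract}
\maketitle

\section*{Introduction}

In characteristic $p>0$ the Poincar\'e--Birkhoff--Witt theorem has a companion, due to Jacobson and Zassenhaus \cite{jacobson, zassenhaus}: the enveloping algebra of a finite dimensional Lie algebra is free of finite rank over a central Hopf subalgebra. Modular representation theory of Lie algebras rests on this fact.

Ion \cite{ion} extended the PBW theorem to Hopf algebras whose coradical is a central Hopf subalgebra, without using generators and relations. In characteristic $p$ his bases over the coradical are restricted, and they need infinitely many generators already for $k[x]$. The natural base ring in that case is the \emph{Hopf center} $C(H)$, the largest central Hopf subalgebra of $H$, and the question is whether $H$ is finite over it. An obvious necessary condition is that $H$ is PI, that is, satisfies a polynomial identity.

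Whether a polynomial identity forces a noetherian Hopf algebra to be finite over its center, or over a normal commutative Hopf subalgebra, is a problem going back to Brown \cite{brown}. In characteristic zero the answer is negative \cite{gelaki}. We prove the following.

\begin{state}
Let $k$ be a field of characteristic $p>0$ and let $H$ be an affine noetherian PI Hopf $k$-algebra.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $k$ is algebraic over $\F_p$, then $H$ is a finite module over its center. Moreover, every finite dimensional representation of $H$ factors through a finite dimensional quotient Hopf algebra.
\item If the coradical of $H$ is central, for instance if $H$ is connected, then $H$ is a finite module over $C(H)$.
\end{enumerate}
\end{state}

\begin{introCor}
Let $k$ be a perfect field of characteristic $p>0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $H$ be an affine noetherian Hopf $k$-algebra whose coradical is a central Hopf subalgebra. Then $H$ is PI if and only if there are $x_1,\dots,x_m\in H$ such that the monomials $x_1^{e_1}\cdots x_m^{e_m}$, $0\le e_i<p$, form a basis of $H$ over $C(H)$.
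\item If $k$ is algebraically closed and $H$ is an $n$-step iterated Hopf Ore extension of $k$, then $C(H)$ is a polynomial algebra in $n$ variables and $H$ is free over it, of rank a power of $p$.
\end{enumerate}
\end{introCor}

The proof has three steps. Tensoring with a finite dimensional module defines a correspondence on the generic simple $H$-modules, and the polynomial identity bounds the degrees of the components of all these correspondences. From this we deduce that tensoring with a fixed module has finite orbits. Next, symmetric functions on the orbits give central elements of the quotient ring of $H$. Finally, a specialization argument in two variables shows that suitable $p$-power powers of these elements lie in $H$.

Some comments on the hypotheses and on the literature follow.

\begin{introRem}
The word ``affine'' can be dropped throughout, since Huang, Tang, Wang and Zhang have recently shown that noetherian PI Hopf algebras are affine \cite[Corollary 0.3]{htwz}.
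\end{introRem}

\begin{introRem}
The condition on $k$ in (a) is optimal. If a field $k$ is not algebraic over a finite field, it contains some $\lambda\neq0$ that is not a root of unity. Let $A$ be $k[x]/(x^p)$ with $x$ primitive in characteristic $p$, and Sweedler's four dimensional Hopf algebra with skew-primitive generator $x$ in characteristic zero. Let a generator of $\mathbb Z$ act on $A$ by $x\mapsto\lambda x$. The smash product $A\# k\mathbb Z$ is an infinite dimensional affine noetherian PI Hopf algebra with center $k$. So \emph{all affine noetherian PI Hopf $k$-algebras are finite over their centers if and only if $k$ is algebraic over a finite field}. The condition on the coradical in (b) cannot be omitted either: the group algebra of the infinite dihedral group has Hopf center $k$.
\end{introRem}

\begin{introRem}
The closest earlier work is that of Brown and Zhang \cite{brownzhang}. They proved that iterated Hopf Ore extensions in characteristic $p$ are PI. They classified the two-step extensions and showed that these have a large Hopf center, hence an analogue of the restricted enveloping algebra. They proposed that the same may hold for any number of steps, and this is part (ii) of the Corollary. Finiteness over the center was known for Hopf algebras of finite global dimension \cite{browngoodearl, staffordzhang}. We make no assumption on the global dimension or on the nilradical.
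\end{introRem}

\begin{introRem}
Three ingredients are modelled on known arguments. Extracting a group from correspondences of bounded degree is in the spirit of Weil's group chunks and Hrushovski's group configuration; here it is done with Schlichting's theorem. Lemma \ref{descent} is a noncommutative version of the fact that a finite universal homeomorphism factors a power of Frobenius, which is used for a similar purpose in \cite{kollar}. The use of $p$-polynomials in Lemma \ref{primitives} goes back to \cite{jacobson}.
\end{introRem}

\begin{introRem}
We do not decide whether an affine connected Hopf algebra of finite Gelfand--Kirillov dimension in characteristic $p$ is automatically PI. By (b), this is equivalent to its being finite over the Hopf center.
\end{introRem}

\section{Preliminaries}\label{prelim}

\subsection{} Until Section \ref{end}, the field $k$ is algebraically closed of characteristic $p>0$. Unadorned tensor products are over $k$, and $q,q'$ always denote powers of $p$. We write $\D(h)=\sum h_1\otimes h_2$, $\e$ and $S$ for the structure maps of a Hopf algebra, and $\ad(h)(a)=\sum h_1aS(h_2)$. An element is central if and only if it is $\ad$-invariant. A \emph{constituent} of a module is a composition factor. This section collects known facts.

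\subsection{}\label{pi} Let $A$ be an affine noetherian PI algebra. We use the following standard properties; see \cite[Chapters 10 and 13]{mr}.

The ring $A$ is Jacobson and has finite Gelfand--Kirillov dimension. Its simple modules are finite dimensional, of bounded dimension. If $A$ is integral over a central subalgebra, then it is a finite module over it. If $B\supseteq A$ is generated as an $A$-module by finitely many central elements, then every simple $A$-module extends to a $B$-module (lying over).

In addition, $A$ is residually finite dimensional \cite{ananin}, and affine noetherian PI algebras over any field remain noetherian under field extensions \cite{asz}.

\subsection{}\label{trace} Assume also that $A$ is prime. Its quotient ring is central simple over the fraction field $K$ of the center of $A$, and the transcendence degree of $K$ is the Gelfand--Kirillov dimension of $A$. Let $T$ be the integral closure in $K$ of the $k$-algebra generated by the coefficients of the reduced characteristic polynomials of the elements of $A$. The theory of trace rings \cite[13.9.11]{mr}, together with finiteness of normalization, gives the following.

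\begin{Thm}\label{tracering}
The algebra $T$ is affine, and $AT$ is a finite module both over $T$ and over $A$.
\end{Thm}

\subsection{} The first assertion of the next theorem is due to Skryabin \cite{skryabin}, and the others to Wu and Zhang \cite{wuzhang}.

\begin{Thm}\label{quotient}
Let $H$ be an affine noetherian PI Hopf algebra. Then $S$ is bijective, $H$ has an artinian classical quotient ring, and all minimal prime factors of $H$ have the same Gelfand--Kirillov dimension.
\end{Thm}

We also recall that a finite dimensional quotient bialgebra of a Hopf algebra is a quotient Hopf algebra \cite{nichols}.

\subsection{} Let $H$ be a Hopf algebra with bijective antipode. The sum of all central subcoalgebras of $H$ is a Hopf subalgebra, so it equals $C(H)$. It consists of those $h$ for which $\sum h_1\otimes h_2\otimes h_3$ has central middle leg. In particular, its formation commutes with field extensions.

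\begin{Lm}\label{coideal}
If $U\subseteq H$ is a central subspace with $\D(U)\subseteq H\otimes U$, then $U\subseteq C(H)$.
\end{Lm}
\begin{proof}
For $a\in U$ and $h\in H$ we have
$$\e(h)\D(a)=\D(\ad(h)(a))=\sum h_1a_1S(h_4)\otimes h_2a_2S(h_3)=\sum\ad(h)(a_1)\otimes a_2.$$
So the left legs of $\D(U)$ are central. They span the subcoalgebra generated by $U$.
\end{proof}

For the following theorem see \cite[Theorem 3.3]{schneider} and \cite{takeuchi}.

\begin{Thm}\label{flat}
Let $H$ be a noetherian Hopf algebra with bijective antipode and let $Z$ be a central Hopf subalgebra. Put $\bar H=H/Z^+H$, and let $\delta:H\to H\otimes\bar H$ be the induced coaction. Then $H$ is faithfully flat over $Z$, the coinvariants of $\delta$ are $Z$, the functor $H\,\square_{\bar H}-$ is exact, and $H\otimes_ZH\simeq H\otimes\bar H$.
\end{Thm}

By faithfully flat descent, $H$ is a finite $Z$-module when $\bar H$ is finite dimensional.

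\subsection{}\label{connected} A Hopf algebra $H$ is \emph{connected} if its coradical is $k$. In that case let $P$ be its restricted Lie algebra of primitive elements. The subalgebra generated by $P$ is the restricted enveloping algebra of $P$. A Hopf algebra map out of $H$ that is injective on $P$ is injective. Finally, $H$ is free over each of its Hopf subalgebras, so these satisfy the ascending chain condition if $H$ is noetherian. See \cite[Chapter 5]{montbook} and \cite{radford}.

\subsection{} Two subgroups are commensurable if their intersection has finite index in both. The next result is due to Schlichting \cite{schlichting} and Bergman--Lenstra \cite{bergman}; see also \cite{wagner}.

\begin{Thm}\label{schlichting}
Let a group $\Gamma$ act by automorphisms on a group $G$. Let $\Pi\subseteq G$ be a subgroup such that the indices $[\Pi:\Pi\cap g(\Pi)]$, $g\in\Gamma$, are bounded. Then $\Pi$ is commensurable with a $\Gamma$-stable subgroup of $G$.
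\end{Thm}

\section{The main result}

\subsection{} We first need two lemmas about fields. The first is a form of Northcott's property.

\begin{Lm}\label{northcott}
Let $L$ be a field finitely generated over $\F_p$, let $E\subseteq L$ be finite, and let $e\ge1$. Among the eigenvalues of square matrices of arbitrary size with entries in $E$, only finitely many have degree at most $e$ over $L$.
\end{Lm}
\begin{proof}
The ring $A=\F_p[t,Et]\subseteq L[t]$ is graded, with finite components. Its integral closure $\tilde A$ in $L(t)$ is a finite $A$-module contained in $L[t]$. Hence $\tilde A$ lies in a finitely generated graded $A$-submodule of $L[t]$, and each $\tilde A\cap Lt^i$ is a finite set.

If $\alpha$ is one of our eigenvalues, then $\alpha t$ is integral over $A$, and the same holds for the conjugates of $\alpha$ over $L$. So the minimal polynomial $X^m+s_1X^{m-1}+\dots+s_m$ of $\alpha$ has $s_it^i\in\tilde A$ for all $i$. There are finitely many such polynomials with $m\le e$.
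\end{proof}

\begin{Lm}\label{field}
Let $K$ be a finitely generated extension of $k$ with algebraic closure $\Om$. Let $\Gamma\subseteq\Aut(\Om/k)$ be a finitely generated subgroup such that the degrees $[K\cdot gK:K]$, $g\in\Gamma$, are bounded. Then each $\alpha\in\Om$ is algebraic over a $\Gamma$-stable subfield that is finitely generated over $\F_p$.
\end{Lm}
\begin{proof}
Apply Theorem \ref{schlichting} to $\Pi=\Aut(\Om/K)$, with $\Gamma$ acting on $\Aut(\Om/k)$ by conjugation. We get a subgroup $\Pi'$ commensurable with $\Pi$ whose fixed field $F'$ is $\Gamma$-stable. The fixed field of $\Pi\cap\Pi'$ is finite over $F'$ and over the perfect closure of $K$. It is therefore the perfect closure of a finite separable extension $K_1$ of $K$. After taking $p$-power powers, we can choose a transcendence basis $x_1,\dots,x_n$ of $\Om/k$ in $F'\cap K_1$.

Let $q$ exceed all the degrees $[K\cdot gK:K]$. For $g\in\Gamma$, the element $gx_i$ is separable over $gK$, and the elements of $(gK)^q$ are separable over $K$. Thus $gx_i^q$ is separable over $K$. It also lies in $F'$, so it lies in $K_1$. Consequently the field $F$ generated over $k$ by all the $gx_i^q$ is contained in $K_1$. So $F=k(y_1,\dots,y_m)$ is finitely generated over $k$ and $\Gamma$-stable, and $\Om$ is algebraic over $F$.

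Since $\Gamma$ is finitely generated, the field $k_1(y_1,\dots,y_m)$ is $\Gamma$-stable for every sufficiently large finitely generated subfield $k_1\subseteq k$. Take $k_1$ so large that $\alpha$ is algebraic over this field.
\end{proof}

\subsection{} The next lemma will move central elements from the quotient ring of $H$ into $H$.

\begin{Lm}\label{descent}
Let $A$ be an affine noetherian PI algebra, and let $B=A[z]$ be a finite $A$-module, with $z$ central. Assume that each simple $A$-module has only one extension to a $B$-module. Then $z^q\in A$ for some $q$.
\end{Lm}
\begin{proof}
The hypotheses pass to $A/(A\cap I)\subseteq B/I$ for each ideal $I$ of $B$. By noetherian induction we may assume that for each nonzero ideal $I$ we have $z^q\in A+I$ for all large $q$. Note that if $z^q=a+i$, then $a$ and $i$ commute.

Suppose first that $I^2=0$ for some nonzero ideal $I$. Write $z^q=a+i$ with $a\in A$ and $i\in I$. Then $z^{qp}=a^p\in A$.

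Suppose next that $B$ is semiprime but not prime, and choose nonzero ideals $I,J$ with $I\cap J=0$. Write $z^q=a+i=a'+j$ with $a,a'\in A$, $i\in I$, $j\in J$. Then $j-i\in A$. Put $I'=(A\cap I)+(A\cap J)$. A simple $A/I'$-module extends to $B/I$ and to $B/J$, by lying over. The two extensions coincide, so $j-i$ acts on it by zero. Therefore $j-i$ is nilpotent modulo $I'$, that is, $j^{q'}-i^{q'}\in I'$ for some $q'$. As $I\cap J=0$, we get $i^{q'}\in A$. Hence $z^{qq'}=a^{q'}+i^{q'}\in A$.

Finally, suppose that $B$ is prime. Then so is $A$. Let $K$ be the fraction field of the center of $A$, and let $\mu$ be the minimal polynomial of $z$ over $K$. After inverting a nonzero central element of $A$, the algebra $A$ becomes Azumaya and $B$ becomes $A[t]/(\mu)$. If $\mu$ had two distinct roots, a general simple $A$-module would have two extensions. Hence $z^q\in K$ for some $q$.

Put $B'=A[z^q]$, and choose a nonzero central $c\in A$ with $cB'\subseteq A$. The $c$-power torsion of the noetherian $A$-module $B/B'$ is killed by $c^{m-1}$ for some $m$, so $c^mB\cap B'\subseteq cB'$. For large $q'$ there is $a\in A$ with $z^{qq'}-a\in c^mB$. This element is in $B'$, hence in $cB'\subseteq A$.
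\end{proof}

\subsection{}\label{generic} From now on $H$ is an affine noetherian PI Hopf algebra and $Q$ is its artinian quotient ring. Write $Q/\rad Q=Q_1\times\dots\times Q_r$, where the $Q_i$ are the quotient rings of the minimal prime factors $H/P_i$. Let $K_i$ be the center of $Q_i$, let $T_i\subseteq K_i$ be the algebra attached to $H/P_i$ in Section \ref{trace}, and put $\Lambda_i=(H/P_i)T_i$. The fields $K_i$ have a common transcendence degree $n$ over $k$. Let $d$ be a bound for the dimensions of the simple $H$-modules and for the degrees of the $Q_i$.

\begin{Lm}\label{tensor}
Let $M$ be a finite dimensional $H$-module. The algebra maps $H\to H\otimes\End M$ and $H\to\End M\otimes H$ induced by $\D$ extend to algebra maps
$$\rho_M:Q\to Q\otimes\End M\qquad\text{and}\qquad Q\to\End M\otimes Q.$$
The left $Q$-module $Q\otimes M$ defined by $\rho_M$ is generated by $\dim M$ elements.
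\end{Lm}
\begin{proof}
Give $F=H\otimes M$ the diagonal left action and the right action on the first factor. It is free of rank $\dim M$ on each side, so a regular element $b\in H$ acts injectively on each side. Its left action on $F\otimes_HQ=Q\otimes M$ is then an injective endomorphism of a right $Q$-module of finite length, hence bijective. This gives $\rho_M$.

In the same way, $b$ acts bijectively on the right of $Q\otimes_HF$. So the natural map $Q\otimes_HF\to F\otimes_HQ$ is onto, which proves the last claim. Since $S$ is bijective, the bimodule $M\otimes H$ is also free on each side, and this gives the second map.
\end{proof}

In particular, if $N$ is a $Q$-module, then so are $N\otimes M$ and $M\otimes N$.

Let $\Om$ be an algebraically closed extension of $k$. A finite dimensional simple $\Om\otimes Q$-module $N$ is determined by an index $i$, its \emph{type}, and a $k$-embedding $\sigma_N:K_i\to\Om$. The characteristic polynomial of $h\in H$ on $N$ is the image under $\sigma_N$ of its reduced characteristic polynomial in $Q_i$. These modules remain simple and pairwise non-isomorphic over $\Om\otimes H$.

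Now fix $\Om$ of transcendence degree $n$ over $k$. Let $\X$ be the set of isomorphism classes of these modules, and put $k(N)=\sigma_N(K_i)$. The group $\Aut(\Om/k)$ acts on $\X$ by $\sigma_{gN}=g\sigma_N$, transitively on the modules of each type. The constituents of $gN\otimes M$ are the translates by $g$ of those of $N\otimes M$.

\begin{Lm}\label{bounded}
There is a constant $D$ with the following property. If $N\in\X$, if $M$ is a finite dimensional $H$-module, and if $N'$ is a constituent of $N\otimes M$, then the field $k(N)k(N')$ has degree at most $D$ over both $k(N)$ and $k(N')$.
\end{Lm}
\begin{proof}
We may assume that $M$ is simple, so $\dim M\le d$. Let $N$ and $N'$ have types $i$ and $j$. We have $N\otimes M=(Q_i\otimes M)\otimes_{Q_i}N$. Hence $N'$ is a constituent of $B\otimes_{Q_i}N$ for some simple subquotient $B$ of the $(Q,Q_i)$-bimodule $Q_i\otimes M$.

Then $B$ is a $(Q_j,Q_i)$-bimodule, and $K_j\otimes K_i$ acts on it through a field $L$. The maps $\sigma_{N'}$ and $\sigma_N$ identify $L$ with $k(N')k(N)$. Now $[L:K_i]\le\dim_{K_i}B\le d^3$. By Lemma \ref{tensor} we also have $[L:K_j]\le\dim_{K_j}B\le d^3\,\mathrm{length}(Q)$.
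\end{proof}

\begin{Lm}\label{faithful}
There is a finite dimensional $H$-module $M_1$ such that $Q$ acts faithfully on $N\otimes M_1$ for every $N\in\X$. In particular, $N\otimes M_1$ has constituents of every type.
\end{Lm}
\begin{proof}
Fix $N$, and let $J$ be the intersection of the annihilators in $H$ of the modules $N\otimes M$, with $M$ finite dimensional. Let $h\in J$ and write $\D(h)=\sum a_l\otimes b_l$ with the $b_l$ linearly independent. Since $H$ is residually finite dimensional, the $b_l$ remain independent in $\End M'$ for some finite dimensional $M'$. As $h$ kills $(N\otimes M)\otimes M'$, each $a_l$ kills $N\otimes M$.

Thus $\D(J)\subseteq J\otimes H$. So $J$ is a proper Hopf submodule of $H$, and $J=0$ by the fundamental theorem of Hopf modules. Since $Q$ is artinian, it acts faithfully on $N\otimes M$ for a single $M$. This $M$ works for all modules of the same type as $N$, and we take the direct sum over the types.
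\end{proof}

\subsection{} Through Section \ref{centersec} we assume
\begin{equation}\label{hyp}
k=\overline{\F}_p\qquad\text{or}\qquad H\text{ is connected.}
\end{equation}
For $N\in\X$ and a finite dimensional $H$-module $M$, let $\Orb_M(N)\subseteq\X$ be the set of constituents of the modules $N\otimes M^{\otimes j}$, $j\ge0$. We will show that it is finite.

\begin{Lm}\label{height}
Given $N$, $M$ and $h\in H$, there is a finite set $E\subseteq\Om$ such that, for every $j$, the element $h$ acts on $N\otimes M^{\otimes j}$ by a matrix with entries in $E$.
\end{Lm}
\begin{proof}
The element $h$ is a linear combination of the coefficients $u_{ab}$, $1\le a,b\le m$, of a finite dimensional comodule, and $\D(u_{ab})=\sum_cu_{ac}\otimes u_{cb}$. Fix bases of $N$ and $M$. It suffices to show that the matrix entries of the operators
$$u_{ab}|_{M^{\otimes j}}=\sum u_{ac_1}|_M\otimes u_{c_1c_2}|_M\otimes\dots\otimes u_{c_{j-1}b}|_M$$
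lie in a finite set independent of $j$. Let $E_0$ be the set of entries of the matrices $u_{ab}|_M$.

If $k=\overline{\F}_p$, then all our entries lie in the finite field generated by $E_0$. If $H$ is connected, we can take the matrix $(u_{ab})$ to be unitriangular. In each nonzero term of the sum, fewer than $m$ factors then differ from the identity. So all entries lie in the $\F_p$-span of the products of fewer than $m$ elements of $E_0$.
\end{proof}

\begin{Lm}\label{few}
Let $\Gamma\subseteq\Aut(\Om/k)$ be a finitely generated subgroup that satisfies the hypothesis of Lemma \ref{field} for some $K$. For any $N,N'\in\X$ and any $M$, the set $\Gamma N'\cap\Orb_M(N)$ is finite.
\end{Lm}
\begin{proof}
Let $h\in H$, and let $\alpha$ be an eigenvalue of $h$ on $N'$. By Lemma \ref{field}, the elements $g\alpha$, $g\in\Gamma$, have bounded degree over a field finitely generated over $\F_p$. Enlarge this field to contain the set $E$ of Lemma \ref{height}. If $gN'\in\Orb_M(N)$, then $g\alpha$ is an eigenvalue of a matrix with entries in $E$. By Lemma \ref{northcott} there are finitely many such $g\alpha$. So the trace of $h$ takes finitely many values on $\Gamma N'\cap\Orb_M(N)$.

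It remains to see that the elements of $\X$ are separated by the traces of finitely many elements of $H$. If $N_1,N_2\in\X$ are distinct, then the words of length at most $2d^2$ in a finite generating set of $H$ span $\End_\Om N_1\times\End_\Om N_2$. One of these words has different traces on $N_1$ and $N_2$.
\end{proof}

\begin{Prop}\label{orbits}
Each set $\Orb_M(N)$ is finite. If $M_1$ is a direct summand of $M$, then $\Orb_M(N')=\Orb_M(N)$ for all $N'\in\Orb_M(N)$.
\end{Prop}
\begin{proof}
Choose $N_i\in\X$ of each type $i$. Let $\G_{ij}$ be the set of $g\in\Aut(\Om/k)$ such that $gN_j$ is a constituent of $N_i\otimes M'$ for some finite dimensional $M'$. These sets are nonempty by Lemma \ref{faithful}, and $\G_{ij}\G_{jl}\subseteq\G_{il}$.

We claim that the monoid $\G=\G_{11}$ is a group. Put $K=k(N_1)$, and let $gN_1$ be a constituent of $N_1\otimes M'$. Then $g^mN_1\in\Orb_{M'}(N_1)$ for all $m\ge0$. The two bounds in Lemma \ref{bounded} give $[K\cdot g^mK:K]\le D$ for all $m\in\mathbb Z$. By Lemma \ref{few}, applied to the cyclic group generated by $g$, we have $g^mN_1=N_1$ for some $m>0$. Thus $g^{-1}N_1=g^{m-1}N_1$, and $g^{-1}\in\G$.

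Replacing each $N_j$, $j\ne 1$, by a translate, we may assume that $1\in\G_{1j}$ for all $j$. If $g\in\G_{j1}$, then $g\in\G_{1j}\G_{j1}\subseteq\G$, so $1=gg^{-1}\in\G_{j1}\G\subseteq\G_{j1}$. It follows that $\G_{ij}\subseteq\G_{1i}\G_{ij}\G_{j1}\subseteq\G$ for all $i,j$.

Now fix $M$. Write each of the finitely many constituents of the modules $N_i\otimes M$ in the form $gN_j$, and let $\Gamma$ be the group generated by these elements $g$. By induction on the tensor power,
$$\Orb_M(N_i)\subseteq\Gamma N_1\cup\dots\cup\Gamma N_r.$$
Since $\Gamma\subseteq\G$, Lemma \ref{bounded} gives $[K\cdot gK:K]\le D$ for all $g\in\Gamma$. By Lemma \ref{few} each $\Orb_M(N_i)$ is finite, and hence so is each $\Orb_M(gN_i)=g\,\Orb_M(N_i)$.

For the last statement, note that $\Orb_M(N')$ contains a module $gN$ of the same type as $N$. Then $g\,\Orb_M(N)\subseteq\Orb_M(N')\subseteq\Orb_M(N)$, and the outer sets have the same finite cardinality.
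\end{proof}

\subsection{} Call a central element $z\in Q$ \emph{integral} if its image in each $K_i$ lies in $T_i$. Call it \emph{$M$-invariant} if $\rho_M(z)=z\otimes1$. An $M$-invariant element is invariant for every direct summand of $M$.

\begin{Prop}\label{invariants}
Let $M$ be a finite dimensional $H$-module and let $h\in H$. There is a monic polynomial $f$, with central, integral, $M$-invariant coefficients in $Q$, such that $f(h)$ is nilpotent.
\end{Prop}
\begin{proof}
We may assume that $M_1$ is a direct summand of $M$. For $N\in\X$ put
$$f_N(t)=\prod_{N'\in\Orb_M(N)}\det(t-h|_{N'})\in\Om[t].$$
We have $f_{gN}=gf_N$, and $f_{N'}=f_N$ for $N'\in\Orb_M(N)$ by Proposition \ref{orbits}. So all the $f_N$ have the same degree, and the coefficients of $f_N$ are purely inseparable over $k(N)$.

If $N$ has type $i$, then $H$ acts on $N\otimes M^{\otimes j}$ through the finite $T_i$-algebra $\Lambda_i\otimes\End(M^{\otimes j})$. Hence the roots of $f_N$ are integral over $\sigma_N(T_i)$. Since $T_i$ is integrally closed in $K_i$, for large $q$ there is a monic polynomial $\bar f$ with coefficients in $T_1\times\dots\times T_r$ such that $\sigma_N(\bar f)=f_N^q$ for all $N\in\X$.

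Let $z\in Q$ lift a coefficient of $\bar f$. Fix $N$ and put $W=N\otimes M$. The element $z$ acts by one and the same scalar on all members of $\Orb_M(N)$. Hence, for large $q'$, the element $z^{q'}$ acts by one and the same scalar on $W$ and on $W\otimes M$. As $Q$ acts faithfully on $W$, the element $z^{q'}$ is central. As $Q\otimes\End M$ acts faithfully on $W\otimes M$, it is $M$-invariant.

Thus $\bar f^{q'}$ lifts to a monic polynomial $f$ with coefficients of the required kind. By the Cayley--Hamilton theorem $f(h)$ kills every $N\in\X$, so it lies in $\rad Q$.
\end{proof}

\subsection{} Let $N\in\X$ have type $i$, and let $y:T_i\to k$ be an algebra map. By Chevalley's extension theorem there is a valuation ring $\V$ of $\Om$ that contains $\sigma_N(T_i)$, has residue field $k$, and induces $y$. Since $\Lambda_i$ is finite over $T_i$, the module $N$ contains an $H$-stable free $\V$-lattice $L$ of full rank. Its reduction $\bar L=L\otimes_{\V}k$ is a finite dimensional $H$-module.

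Fix one such triple $(N_0,\V_0,L_0)$, and put $M_0=\bar L_0$.

\begin{Prop}\label{regular}
If $z\in Q$ is central, integral and $M_0$-invariant, then $z^q\in H$ for some $q$.
\end{Prop}
\begin{proof}
Put $B=H[z]$. The image of $B$ in $Q/\rad Q$ lies in the finite $H$-module $\prod\Lambda_i$. So some monic polynomial in $z$ with coefficients in $H$ is nilpotent, and $B$ is a finite $H$-module.

Let $X$ be a simple $B$-module, and let $c\in k$ be the scalar by which $z$ acts on $X$. By Lemma \ref{descent} it suffices to show that $c$ is determined by the $H$-module $X$. By Lemma \ref{tensor}, the $H$-module $X\otimes N_0$ is a $Q$-module. Let $\chi_X\in\Om[t]$ be the characteristic polynomial of $z$ on it. We will prove that
\begin{equation}\label{claim}
\chi_X\in\V_0[t],\quad\text{and its image in $k[t]$ is a power of $t-c$.}
\end{equation}

We first realize $X$ inside the reduction of a lattice. The action of $B$ on $X$ factors through the image of $B$ in some $Q_i$. By lying over it extends to $\Lambda_i$. Then $T_i$ acts by a character $y$, and $y$ takes the value $c$ on the image of $z$. Choose $N$ of type $i$, and choose $\V$ and $L$ for $y$ as above.

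The $H$-module $X$ is a constituent of $\bar L$. Indeed, otherwise some $h\in H$ acts as $1$ on $X$ and nilpotently on $\bar L$. The map $y$ would then send the reduced characteristic polynomial of $h$ to a power of $t$. By the Cayley--Hamilton identity in $\Lambda_i$, the element $h$ would be nilpotent on $X$, a contradiction.

Now put $R=\V\otimes\V_0$. This is a normal domain, being a directed union of tensor products of normal affine domains over an algebraically closed field. Let $H$ act diagonally on the free $R$-module $L\otimes L_0$. The two residue maps give ring maps $R\to\V$ and $R\to\V_0$. Base change along them to $\Om$ turns $L\otimes L_0$ into the $Q$-modules
$$N\otimes M_0\qquad\text{and}\qquad\bar L\otimes N_0,$$
respectively. So for each regular $b\in H$, the determinant $\delta_b\in R$ of $b$ on $L\otimes L_0$ has nonzero image in both $\V$ and $\V_0$. In particular, $L\otimes L_0$ becomes a $Q$-module over the fraction field of $R$. Write $z=b^{-1}a$ with $a,b\in H$, and let $\chi\in R[\delta_b^{-1}][t]$ be the characteristic polynomial of $z$ on this module.

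We claim that $\chi\in R[t]$. Let $N'$ be a constituent of this $Q$-module over an algebraic closure of the fraction field of $R$, and let $j$ be its type. The eigenvalues of the elements of $H$ on $N'$ are integral over $R$. Hence $\sigma_{N'}(T_j)$ is integral over $R$. Since $z$ is integral, the roots of $\chi$ are integral over $R$, and normality proves the claim.

The image of $\chi$ in $\V[t]$ is the characteristic polynomial of $z$ on $N\otimes M_0$. By $M_0$-invariance this is a power of $t-\sigma_N(z)$. So the image of $\chi$ in $k[t]$ is a power of $t-c$. On the other hand, the image of $\chi$ in $\V_0[t]$ is the characteristic polynomial of $z$ on $\bar L\otimes N_0$, and $\chi_X$ is a monic factor of it. This proves \eqref{claim}.
\end{proof}

\subsection{}\label{centersec} Combining the last two propositions gives the main finiteness statement.

\begin{Thm}\label{center}
Let $H$ be an affine noetherian PI Hopf algebra satisfying \eqref{hyp}, and let $M$ be a finite dimensional $H$-module. Then $H$ is a finite module over the algebra $Z_M$ of its central $M$-invariant elements. The action of $H$ on $M$ factors through a finite dimensional quotient Hopf algebra.
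\end{Thm}
\begin{proof}
Let $h\in H$, and let $f$ be the polynomial given by Proposition \ref{invariants} for the module $M\oplus M_0$. For large $q$ we have $f^q(h)=0$, and the coefficients of $f^q$ lie in $Z_M$ by Proposition \ref{regular}. So $H$ is integral over $Z_M$, hence finite over it.

Let $I$ be the intersection of the annihilators of the modules $M^{\otimes j}$, $j\ge0$. It is a bi-ideal. An element $z\in Z_M$ acts on $M^{\otimes j}\otimes M$ as $z\otimes1$, so by induction it acts on each $M^{\otimes j}$ as $\e(z)$. Thus $H/I$ is a finite dimensional quotient bialgebra of $H$, and therefore a quotient Hopf algebra.
\end{proof}

\subsection{} We turn to the Hopf center.

\begin{Lm}\label{primitives}
Let $H$ be a connected affine noetherian PI Hopf algebra in which every central primitive element is nilpotent. Then $H$ is finite dimensional.
\end{Lm}
\begin{proof}
By Section \ref{connected}, the restricted Lie algebra $P$ of primitive elements is finitely generated. Let $\mathfrak l$ be the ordinary Lie subalgebra generated by a finite set of its generators. Then $P$ is spanned by the $p$-power powers of the elements of a basis of $\mathfrak l$.

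Suppose that $\mathfrak l$ is infinite dimensional. Then it contains linearly independent elements $x_1,x_2,\dots$, with $x_i$ a commutator of length $i$ in the generators. The $2^m$ ordered squarefree monomials in $x_1,\dots,x_m$ are linearly independent, and they have length at most $m^2$. This contradicts the finiteness of the Gelfand--Kirillov dimension. So $\mathfrak l$ is finite dimensional.

Let $x\in P$. The operators $\ad(x^{p^i})$ on $\mathfrak l$ are linearly dependent. So there is a nonzero polynomial $f=\sum c_it^{p^i}$ such that the primitive element $y=f(x)$ commutes with $\mathfrak l$, and hence with $P$. The map $\ad(y)$ is a coderivation that kills $k\oplus P$. By induction it maps each term of the coradical filtration into the previous one, so it is locally nilpotent. As $H$ is affine, $y^q$ is central for large $q$. It is also primitive, hence nilpotent, and so $x$ is algebraic over $k$.

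It follows that $P$ is finite dimensional. Choose a finite dimensional $H$-module on which $P$ acts faithfully. Theorem \ref{center} gives a map from $H$ onto a finite dimensional Hopf algebra that is injective on $P$. This map is injective.
\end{proof}

\begin{Thm}\label{hopfcenter}
An affine noetherian PI Hopf algebra $H$ with central coradical is a finite module over $C(H)$.
\end{Thm}
\begin{proof}
Put $Z=C(H)$, and let $\bar H$ and $\delta$ be as in Theorem \ref{flat}. Since $Z$ contains the coradical of $H$, the Hopf algebra $\bar H$ is connected. We must show that it is finite dimensional. By Lemma \ref{primitives}, it is enough to show that each central primitive element $x\in\bar H$ is nilpotent.

Exactness of $H\,\square_{\bar H}-$ gives an element $a\in H$ with $\delta(a)=a\otimes1+1\otimes x$. Since $x$ is central, for $h\in H$ we have
$$\delta(\ad(h)(a))=\ad(h)(a)\otimes1+\e(h)1\otimes x.$$
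Therefore $\nu(h):=\ad(h)(a)-\e(h)a$ is coinvariant, so it lies in $Z$.

Let $C$ be a finite dimensional subcoalgebra that generates $H$ as an algebra. Consider the algebra map
$$\varphi:H\to\Hom(C,H)=C^*\otimes H,\qquad\varphi(b)(c)=\ad(c)(b).$$
We have $\varphi(a)=1\otimes a+\nu|_C$. The map $\nu$ vanishes on the coradical of $C$, which is central, so $\nu|_C\in\rad(C^*)\otimes Z$. Thus $\nu|_C$ is nilpotent and commutes with $1\otimes a$. For large $q$ we get $\varphi(a^q)=1\otimes a^q$. Hence $a^q$ commutes with $C$, and so it is central in $H$. Moreover
$$\delta(a^q)=a^q\otimes1+1\otimes x^q.$$

Suppose that $x^q\ne0$, and put $U=\delta^{-1}\bigl(H\otimes(k1+kx^q)\bigr)$. Then $\D(U)\subseteq H\otimes U$. If $u\in U$, then $\delta(u)=u\otimes1+z\otimes x^q$ for some $z\in H$, and coassociativity shows that $z\in Z$. The element $u-za^q$ is coinvariant, so $U=Z+Za^q$. In particular $U$ is central, and Lemma \ref{coideal} gives $a^q\in Z$. But then $x^q=0$, a contradiction.
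\end{proof}

\subsection{}\label{end} It remains to pass to fields that are not algebraically closed, and to deduce the Corollary.

\begin{proof}[Proof of Main Theorem]
The Hopf algebra $H\otimes\bar k$ is affine, noetherian and PI. Its coradical is contained in the $\bar k$-span of the coradical of $H$, so it is central in case (b). The center, the Hopf center, and the common annihilator of the tensor powers of a module all commute with extension of the base field. Finite generation of a module descends along such an extension. So (a) follows from Theorem \ref{center} and its proof, and (b) follows from Theorem \ref{hopfcenter}.
\end{proof}

\begin{proof}[Proof of the Corollary]
(i) An algebra that is finite over a central subalgebra is PI. For the converse we follow the method of \cite{ion}. Let $H_0$ be the coradical and put $Z=C(H)$. With respect to the coradical filtration, $\gr H$ is a commutative graded Hopf algebra \cite[Proposition 1.2]{montgomery}, and $\gr Z$ is a Hopf subalgebra with the same degree zero part. Taking coinvariants of the projections onto $H_0$, we get
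$$\gr H=R\otimes H_0,\qquad\gr Z=R'\otimes H_0.$$
The adjoint action of $H_0$ is trivial, so $R'\subseteq R$ are ordinary commutative connected graded Hopf algebras.

By \cite[Theorem 4.4]{milnor}, any homogeneous lift of a homogeneous basis of $\bar R=R/(R')^+R$ is an $R'$-basis of $R$. Any further lift to $H$ is then a $Z$-basis of $H$. By the Main Theorem, $\bar R$ is finite dimensional. By Borel's theorem \cite[Theorem 7.11]{milnor}, it is a tensor product of algebras $k[y]/(y^{p^s})$ with $y$ homogeneous. Take for $x_1,\dots,x_m$ lifts of the elements $y^{p^i}$, $0\le i<s$, of the various factors.

(ii) An $n$-step iterated Hopf Ore extension is a connected Hopf algebra and an affine noetherian PI domain of Gelfand--Kirillov dimension $n$ \cite{brownzhang}. By (i) it is free of rank $p^m$ over $C(H)$. By the Artin--Tate lemma, $C(H)$ is affine. It is a commutative Hopf domain of dimension $n$ with trivial coradical, hence the coordinate ring of a smooth connected unipotent group. Such a group is an affine space.
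\end{proof}

\end{document}
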